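\documentclass{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dens}{\operatorname{dens}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Connected complete economical metric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a connected complete abelian group whose invariant metric takes only countably many values on each separable subset. All separable subsets of this group are therefore zero-dimensional. Every complete metric abelian group turns out to be the quotient of a complete group with such a metric by a connected subgroup. The construction starts from an explicit complete invariant metric on the real line, which makes the line connected and leaves it without nontrivial separable connected subsets. This last example needs no form of the axiom of choice.
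\end{abstract}

\maketitle

A connected space with more than one point is {\bf nonseparably connected} if none of its separable connected subsets has more than one point. A metric $d$ is {\bf economical} if $|d(A\times A)|\le\dens(A)$ for every infinite set $A$, where $\dens$ denotes density. By a {\bf metric group} we always mean an abelian group with a translation-invariant metric. The distance to $0$ is called its norm.

Nonseparably connected metric spaces were found by Pol \cite{Pol} and Simon \cite{Simon}, and a nonseparably connected metric group by Morayne and W\'ojcik \cite{MW}. These examples are not completely metrizable. Banakh, Vovk and W\'ojcik \cite{BVW1} then built a connected complete economical metric space, and they showed in \cite{BVW3} that every connected sequential space is a monotone quotient image of such a space. A complete nonseparably connected group was announced at the end of \cite{BVW1}, but we are not aware that it has appeared. Their next paper asks whether a complete nonseparably connected space can even be homogeneous \cite[Problem 8.2]{BVW2}, and whether one exists in ZF \cite[Problem 8.1]{BVW2}; see also \cite[Problem 1]{MW}.

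Our first result, Corollary \ref{line}, answers both questions. The real line with the metric
$$\max\Big\{|s-t|,\ \sup_{k\ge1}\operatorname{dist}\big(k!(s-t),\Z\big)\Big\}$$
is a complete nonseparably connected group, and this is provable in ZF.

Our second and main result, Theorem \ref{main}, is that the space in the theorem of \cite{BVW1} can be a group with an invariant metric: {\em there is a connected complete economical metric group}. Its density is $\mathfrak c$, the least possible.

Our third result, Theorem \ref{quotient}, is that {\em every complete metric group is the quotient of a complete economical metric group by a connected closed subgroup}.

From \cite{BVW1} we borrow the plan of iterating one construction and passing to an inverse limit, and the use of functions that are locally constant off a metrically discrete set. The cobweb construction of that paper is replaced by a refinement of the topology of the line. Metrics like the one displayed above are known from the theory of characterized subgroups of the circle, where they were used by B\'ir\'o, Gabriyelyan and Dikranjan; see \cite{DI} for an account. Our uses of Ekeland's principle are variations on the argument of Erd\H os \cite{Erdos} about rational points in Hilbert space.

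\subsection*{Economical groups}
A metric group with norm $N$ is economical if and only if $|N(A)|\le\dens(A)+\aleph_0$ for all subsets $A$. Indeed, $N(A)=d(A\times\{0\})$ and $d(A\times A)=N(A-A)$. The next observation comes from \cite{BVW3}.

\begin{proposition}\label{small}
In an economical metric space, every subset of density less than $\mathfrak c$ is zero-dimensional. In particular, a connected economical space with more than one point has density at least $\mathfrak c$.
\end{proposition}
\begin{proof}
Arbitrarily small positive numbers fail to be distances in such a subset, and the balls with these radii are relatively clopen.
\end{proof}

\section{Preliminaries: factorial digits and two norms}

Let $\N=\{1,2,\dots\}$. For $t\in\R$ put
$$\norm t=\operatorname{dist}(t,\Z),\qquad \nu(t)=\sup_{k\in\N}\norm{k!\,t}.$$
The function $\nu$ is even, subadditive, lower semicontinuous and bounded by $1/2$. We have $\nu(1/k!)=1/k$ for $k\ge2$. If $q$ is rational, then $k!\,q\in\Z$ for all large $k$.

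\begin{lemma}\label{digits}
Given $M,\e>0$, every sufficiently large $K$ has the following property. For each sequence $(u_k)$ in $[-M,M]$ there is $h\in\R$ such that $|h|<\e$,
$$\norm{k!\,h}<\e\ \ (k<K),\qquad \norm{k!\,h-u_k}<\e\ \ (k\ge K),\qquad \norm{k!\,h-u_k}\to0 .$$
In particular $\nu(h)\le\sup_k|u_k|+\e$. If $u_k=0$ for all large $k$, then $h$ can be taken rational.
\end{lemma}
\begin{proof}
Let $h=\sum_{j\ge K}\lfloor(j+1)u_j\rfloor/(j+1)!$. The $j$th term is at most $(M+1)/j!$ in absolute value, and $\sum_{j\ge l}1/j!\le2/l!$. So $|h|\le2(M+1)/K!$, which gives $|k!\,h|\le2(M+1)/K$ for $k<K$. Now let $k\ge K$ and multiply the series by $k!$. The terms with $j<k$ become integers, the term with $j=k$ is within $1/k$ of $u_k$, and the rest contribute at most $2(M+1)/k$.
\end{proof}

Put $\ell_k=1/(2\cdot k!)$ and let $C$ be the compact set of all sums $\sum_{k\in S}\ell_k$, where $S\subset\{2,3,\dots\}$.

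\begin{lemma}\label{cantor}
The set $C$ is uncountable, and $\nu(a-b)\ge1/4$ for distinct $a,b\in C$.
\end{lemma}
\begin{proof}
If $a,b$ come from sets that first differ at $k$, then $k!(a-b)$ is within $1/(2k)\le1/4$ of $\pm1/2$.
\end{proof}

We shall measure real numbers by a Cantor staircase built on $C$. For the usual staircase, subadditivity was noted in \cite{Dobos}.

\begin{lemma}\label{kappa}
There is a continuous even subadditive function $\kappa\colon\R\to[0,1]$, nondecreasing on $[0,\infty)$, with $\kappa(0)=0$ and $\kappa(t)\ge\min\{1,|t|\}$, which has the following property. If $\theta$ is an infinite cardinal and $A\subset\R$ has a $\nu$-dense subset of cardinality at most $\theta$, then each of the functions $\kappa(t)$ and $\kappa(\norm{k!\,t})$, $k\in\N$, takes at most $\theta$ values on $A$.
\end{lemma}
\begin{proof}
Give a finite, possibly empty, list of integers $k_1,\dots,k_m\ge2$ the length $\sum_j\ell_{k_j}$ and the cost $\sum_j2^{1-k_j}$. Let $\kappa(t)$ be the minimum of $1$ and the infimum of the costs of lists of length at least $|t|$. This function is even, monotone in $|t|$ and subadditive. It is continuous because $\kappa(\ell_k)\to0$. Length never exceeds cost, so $\kappa(t)\ge\min\{1,|t|\}$.

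A list of cost less than $1$ does not contain $2$ twice. Replacing two copies of some $k\ge3$ by one copy of $k-1$ keeps the cost and does not reduce the length. Hence only lists without repetitions matter, and their lengths lie in $C$. So $\kappa$ is constant on each of the countably many components of $[0,\infty)\setminus C$.

It remains to count the values of $|t|$ and of $\norm{k!\,t}$ that lie in $C$. Since $\nu(k!\,t)\le k!\,\nu(t)$, the set $k!\,A$ also has a $\nu$-dense subset of cardinality at most $\theta$. A number $a$ is congruent modulo $1$ to $\pm|a|$ and to $\pm\norm a$. So Lemma \ref{cantor} leaves at most $\theta$ values for each choice of sign.
\end{proof}

The second norm is the usual metric version of the weak $\ell_{1/2}$ quasi-norm. For a family $r=(r_j)_{j\in P}$ of nonnegative numbers let
$$[r]=\sup\Big\{\big(|S|^2\min_{j\in S}r_j\big)^{1/3}\colon S\subset P\text{ finite and nonempty}\Big\}\in[0,\infty].$$

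\begin{lemma}\label{weak}
We have $[r+r']\le[r]+[r']$ and $\sum_jr_j\le2[r]^3$. Suppose that $[r]$ can be made arbitrarily small by replacing finitely many terms with $0$. Then $[r]^3=m^2r_j$ for some $m\in\N$ and $j\in P$.
\end{lemma}
\begin{proof}
We may assume that $a=[r]$ and $b=[r']$ are positive and finite. Let $r_j+r'_j\ge\mu>0$ on a finite set $S$. Each $j\in S$ satisfies $r_j\ge a\mu/(a+b)$ or $r'_j\ge b\mu/(a+b)$. The first case occurs at most $a\sqrt{(a+b)/\mu}$ times and the second at most $b\sqrt{(a+b)/\mu}$ times. Thus $|S|^2\mu\le(a+b)^3$.

The $m$th largest term $r_m^*$ is at most $[r]^3/m^2$, which gives the second claim. Under the last hypothesis $m^2r_m^*\to0$, so $[r]^3=\sup_mm^2r_m^*$ is attained.
\end{proof}

\section{Preliminaries: sliding maps}

We use Ekeland's principle \cite{Ekeland} in this form. {\em If $f\ge0$ is a continuous function on a complete metric space and $u$ is a point, then there is a point $z$ such that $d(u,z)\le2(f(u)-f(z))$ and $f(z')\ge f(z)-d(z,z')/2$ for all $z'$.}

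Let $Y$ be a nonempty complete metric space. We call a $1$-Lipschitz map $\pi\colon Y\to\R$ {\em sliding} if for all $y\in Y$, $t\in\R$ and $\e>0$ there is $y'\in Y$ with
$$\pi(y')=t\quad\text{and}\quad d(y,y')<|t-\pi(y)|+\e.$$
Sliding maps are open.

\begin{lemma}\label{slide}
Let $\pi\colon Y\to\R$ be sliding, let $A\subset Y$ be closed, and let $u\in A$, $t\in\R$. There is $z\in A$ such that $\pi(z)$ lies between $\pi(u)$ and $t$,
$$d(u,z)\le2|\pi(z)-\pi(u)|,$$
and either $\pi(z)=t$ or $z$ is not an interior point of $A$.
\end{lemma}
\begin{proof}
Apply Ekeland's principle to $|\pi-t|$ on the closed set of those $y\in A$ for which $\pi(y)$ lies between $\pi(u)$ and $t$, endpoints included. Suppose that the resulting point $z$ is interior to $A$ and $\pi(z)\ne t$. For small $\delta>0$ there is then $z'\in A$ with $d(z,z')<2\delta$ and $\pi(z')$ closer to $t$ by $\delta$. This contradicts the choice of $z$.
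\end{proof}

\section{A complete nonseparably connected group}

\subsection*{The refinement}
Let $\Gamma=[-1,1]^\N$, regarded as a set. Let
$$J=\{\lambda e_\gamma\colon\lambda\in\R,\ \gamma\in\Gamma\}$$
be the union of the coordinate axes of $\ell_\infty(\Gamma)$. It is closed, and we write $|w|$ for the supremum norm. For $w=\lambda e_\gamma$ put $w(k)=\lambda\gamma(k)$. Then $|w(k)|\le|w|$ and $|w(k)-w'(k)|\le2|w-w'|$.

Given a sliding map $\pi\colon Y\to\R$, define
$$Y^*=\{(y,w)\in Y\times J\colon\norm{k!\,\pi(y)-w(k)}\to0\},$$
with the metric
$$\max\{d(y,y'),\ \nu(\pi(y)-\pi(y')),\ |w-w'|\}.$$
This space is complete. Indeed, a Cauchy sequence converges in $Y\times J$, the middle term tends to $0$ by the lower semicontinuity of $\nu$, and the defining condition survives uniform limits.

We call $(y,w)\in Y^*$ a {\em lift} of $y$, and write $U^*$ for the set of lifts of points of $U\subset Y$. Every point has a lift. More precisely, if $\limsup_k\norm{k!\,\pi(y)}\le\rho$, then $y$ has a lift with $|w|\le\rho$. To get it, take the representative of $k!\,\pi(y)$ in $(-1/2,1/2]$ and truncate it to $[-\rho,\rho]$. We call $y$ {\em rational} if $\pi(y)\in\Q$. In that case $(y,0)$ is a lift.

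\begin{lemma}\label{shrink}
For all $\e,\eta>0$ there is $\eta'>0$ with the following property. Let $0\le r<R\le4$, and let $t\in\R$ and $w\in J$ satisfy
$$|t|<\eta',\quad\nu(t)<R,\quad|w|<R,\quad\norm{k!\,t-w(k)}\to0.$$
Put $w'=(r/R)w$. Then there is $t'\in\R$ such that
$$|t'|<\eta,\quad\nu(t')\le r+\e,\quad\nu(t-t')\le R-r+\e,\quad\norm{k!\,t'-w'(k)}\to0.$$
If $t$ is rational and $w=0$, then $t'$ can be taken rational.
\end{lemma}
\begin{proof}
Take $K$ from Lemma \ref{digits} for the bound $4$ and the error $\min\{\e/2,\eta\}$, and put $\eta'=\e/(2\cdot K!)$. Choose $u_k\equiv k!\,t\pmod1$ nearest to $w(k)$ for large $k$, and nearest to $0$ for the other $k$. In this way we get $|u_k|<R$ for all $k$ and $u_k-w(k)\to0$. Let $t'$ be the number that Lemma \ref{digits} gives for the sequence $(r/R)u_k$. Then $\norm{k!(t-t')}$ is less than $\e$ for $k<K$, and less than $R-r+\e$ for $k\ge K$. The other claims are immediate.
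\end{proof}

The next theorem says that the refinement creates no new clopen sets, even locally. All our connectedness results rest on it.

\begin{theorem}\label{core}
Let $\pi\colon Y\to\R$ be sliding, let $U\subset Y$ be open, and let $c\colon U^*\to\{0,1\}$ be continuous. Then there is a continuous $\bar c\colon U\to\{0,1\}$ with $c(y,w)=\bar c(y)$ for all $(y,w)\in U^*$.
\end{theorem}
\begin{proof}
We refer to the values of $c$ as colours, and write $c(y)=c(y,0)$ for rational $y$. For $i\in\{0,1\}$, let $O_i$ be the set of points of $U$ that have a neighbourhood $V\subset U$ with $c=i$ on $V^*$. These sets are open and disjoint. We must prove that they cover $U$.

\smallskip
{\bf Step 1.} {\em If $(y_0,w_0)\in U^*$, $q\in\Q$ and $\e>0$, then there is a rational $y\in U$ with $c(y)=c(y_0,w_0)$, $d(y,y_0)<\e$ and}
$$\nu(\pi(y)-q)<\max\{\nu(\pi(y_0)-q),|w_0|\}+\e.$$

We may assume that the closed $\e$-ball about $y_0$ lies in $U$. The lifts of its points that have the colour $c(y_0,w_0)$ form a closed set $A\subset Y^*$. Fix $M>|w_0|/\e$ and put
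\begin{align*}
\varphi(y,w)&=\max\{\nu(\pi(y)-q),|w|\},\\
\psi(y,w)&=\max\{d(y,y_0),\ \varphi(y,w)-\varphi(y_0,w_0)\},\\
f(y,w)&=|w|+M\psi(y,w).
\end{align*}
Apply Ekeland's principle to $f$ on $A$, starting from $(y_0,w_0)$. The resulting point $(y,w)$ has $f(y,w)\le|w_0|$. Hence $\psi(y,w)<\e$, and $(y,w)$ is interior to $A$.

Suppose that $w\ne0$. For small $\delta,\sigma>0$ put $w'=(1-\delta/|w|)w$. Apply Lemma \ref{digits} to $u_k=w'(k)-w(k)$ with the error $\sigma$. Take $K$ so large that $K!\,q\in\Z$ and $\norm{k!\,\pi(y)-w(k)}<\sigma$ for $k\ge K$. For the resulting $h$, choose $y'$ with $\pi(y')=\pi(y)+h$ and $d(y,y')<\sigma$. Then $(y',w')$ is a point of $Y^*$ within $\delta+\sigma$ of $(y,w)$, so it lies in $A$. Moreover,
$$\norm{k!(\pi(y')-q)}\le\begin{cases}\nu(\pi(y)-q)+\sigma&\text{if }k<K,\\ |w'|+2\sigma&\text{if }k\ge K.\end{cases}$$
Thus $\psi$ grows by at most $2\sigma$, and $f$ drops by at least $\delta-2M\sigma$. When $\sigma$ is small compared with $\delta$, this exceeds $(\delta+\sigma)/2$, a contradiction.

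So $w=0$, which means that $\norm{k!\,\pi(y)}\to0$. If $q_K$ is a multiple of $1/K!$ nearest to $\pi(y)$, then
$$\nu(\pi(y)-q_K)\le\max\Big\{1/K,\ \sup_{k\ge K}\norm{k!\,\pi(y)}\Big\}\to0.$$
Since $\pi$ is sliding, $(y,0)$ is a limit in $Y^*$ of points $(y_K,0)$ with $\pi(y_K)=q_K$. For large $K$ the point $y_K$ is as required.

\smallskip
{\bf Step 2.} {\em If $V\subset U$ is open and $V^*$ has a point of colour $i$, then $V$ meets $O_i$.}

Suppose that $V\cap O_i=\emptyset$. For rational $y\in V$ and $\eta,r>0$ consider the following neighbourhood of $(y,0)$:
$$T(y,\eta,r)=\{(z,w)\in U^*\colon d(z,y)<\eta,\ \nu(\pi(z)-\pi(y))<r,\ |w|<r\}.$$
Let $\rho(y)$ be the supremum of those $r\in(0,1]$ for which $c$ is constant on $T(y,\eta,r)$ for some $\eta>0$. By continuity $\rho(y)>0$. If $\rho(y)>1/2$, then all rational points near $y$ have the colour $c(y)$, and Step 1 gives $y\in O_{c(y)}$. Hence $\rho(y)\le1/2$ whenever $c(y)=i$. We claim the following.

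\begin{itemize}
\item[$(*)$] If $y\in V$ is rational, $\rho(y)\le1/2$ and $\e,\eta>0$, then there are rational $a,b\in V\cap B(y,\eta)$ of different colours such that $\nu(\pi(a)-\pi(b))<\e$ and both $\nu(\pi(a)-\pi(y))$ and $\nu(\pi(b)-\pi(y))$ are less than $\rho(y)+\e$.
\end{itemize}

To see this, write $\rho=\rho(y)$ and fix $0<\delta<\min\{\e/6,\rho/4\}$. Decrease $\eta$ so that $B(y,\eta)\subset V$ and $c$ is constant on $T(y,\eta,\rho-\delta)$. Take $\eta'<\eta$ from Lemma \ref{shrink} for $\delta$ and $\eta/2$. The colour is not constant on $T(y,\eta',\rho+\delta)$. So by Step 1 this set contains a point $(a,0)$ with $a$ rational and $c(a)\ne c(y)$. Apply Lemma \ref{shrink} with $t=\pi(a)-\pi(y)$, $w=0$, $R=\rho+\delta$ and $r=\rho-3\delta$. Choose $b\in B(y,\eta)$ with $\pi(b)=\pi(y)+t'$. Then $(b,0)\in T(y,\eta,\rho-\delta)$, so $c(b)=c(y)$. Also $\nu(\pi(a)-\pi(b))\le5\delta$. This proves $(*)$.

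By Step 1 there is a rational $y_0\in V$ of colour $i$. Given $y_{n-1}$, apply $(*)$ to it with $\e=1/n$, and name the two points $y_n,y_n'$ in such a way that
$$\rho_n:=\rho(y_n)\le\rho(y_n').$$
One of them has the colour $i$, so $\rho_n\le1/2$ and the recursion can continue. Before the next step choose
\begin{itemize}
\item $0<\delta_n<\min\{1/n,\rho_n/4\}$;
\item $0<\eta_n<1/n$ such that the $\eta_n$-balls about $y_n$ and $y'_n$ lie in $V$, and $c$ is constant on each of $T(y_n,\eta_n,\rho_n-\delta_n)$ and $T(y_n',\eta_n,\rho_n-\delta_n)$;
\item $\eta_n'$ from Lemma \ref{shrink} for $\delta_n$ and $\eta_n/2$;
\item an integer $K_n>K_{n-1}$, where $K_0=0$, with $K_n!\,\pi(y_j)\in\Z$ for all $j\le n$.
\end{itemize}
The number $\eta$ in $(*)$ is at our disposal. We can therefore arrange that $y_n$ and $y_n'$ converge to one point $y\in V$, and that
$$d(y,y_n)<\min\{\eta_n',\ 1/(n\cdot K_n!)\}\qquad(n\ge1).$$

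Put $R_n=3/n+\sup_{j\ge n}\rho_j$ and $\rho_\infty=\limsup_n\rho_n=\lim_nR_n$. We check that
\begin{equation}\label{tail}
\nu(\pi(y)-\pi(y_n))<R_n.
\end{equation}
For $k<K_n$ we have $k!\,|\pi(y)-\pi(y_n)|<1/n$. Otherwise $K_j\le k<K_{j+1}$ for some $j\ge n$. Then $k!(\pi(y_j)-\pi(y_n))$ is an integer, and
$$\norm{k!(\pi(y)-\pi(y_n))}\le\nu(\pi(y_{j+1})-\pi(y_j))+k!\,d(y,y_{j+1})\le\rho_j+2/n.$$
This proves \eqref{tail}. Since the points $y_n$ are rational, \eqref{tail} implies that $\limsup_k\norm{k!\,\pi(y)}\le\rho_\infty$. So $y$ has a lift $(y,w)$ with $|w|\le\rho_\infty$.

Apply Lemma \ref{shrink} to $t=\pi(y)-\pi(y_n)$ and $w$, with $R=R_n$ and $r=\rho_n-3\delta_n$. Call the results $t_n'$ and $w_n$. Choose $z_n\in B(y_n,\eta_n)$ and $z_n'\in B(y_n',\eta_n)$ with
$$\pi(z_n)=\pi(y_n)+t_n',\qquad\pi(z_n')=\pi(y_n')+t_n'.$$
Then $(z_n,w_n)\in T(y_n,\eta_n,\rho_n-\delta_n)$ and $(z_n',w_n)\in T(y_n',\eta_n,\rho_n-\delta_n)$. So these two points have different colours. On the other hand, $z_n\to y$, $z_n'\to y$, $\nu(\pi(z_n)-\pi(z_n'))<1/n$, and
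$$\max\{\nu(\pi(z_n)-\pi(y)),\ |w_n-w|\}\le R_n-\rho_n+4\delta_n.$$
Along a subsequence with $\rho_n\to\rho_\infty$, both points therefore converge to $(y,w)$ in $Y^*$. This contradicts the continuity of $c$.

\smallskip
{\bf Step 3.} {\em The set $F=U\setminus(O_0\cup O_1)$ is empty.}

Suppose not. Both colours occur over every neighbourhood of a point of $F$. So by Step 2, $F$ lies in the closure of each $O_i$. Let $F_{n,i}$ be the set of $z\in F$ for which some $z'\in O_i$ satisfies
$$d(z,z')<1/n,\qquad\pi(z)-\pi(z')\in\Q,\qquad\nu(\pi(z)-\pi(z'))<1/n.$$
This set is open in $F$: when $z$ moves a little, we can move $z'$ a little so as to keep $\pi(z)-\pi(z')$ fixed.

To see that it is dense in $F$, take $y\in F$ and a ball $B=B(y,\delta)\subset U$ with $\delta<1/(2n)$. The set $P=\pi(O_i\cap B)$ is open. If $\pi(y)\in P$, then $y\in F_{n,i}$. Otherwise pick $u\in O_i$ with $d(u,y)<\delta/3$, and let $t$ be a point of $\R\setminus P$ nearest to $\pi(u)$. Then $|t-\pi(u)|<\delta/3$. Lemma \ref{slide}, applied to the closure of $O_i$, gives a point $z\in B$. This point is not in $O_i$, for otherwise it would be an interior point with $\pi(z)\ne t$. Being in the closure of $O_i$, it belongs to $F$. As $z\ne u$, we have $\pi(z)\ne\pi(u)$, and the open interval between these numbers lies in $P$. So for a suitable sign, $\pi(z)\pm1/k!\in P$ for all large $k$. Since $\nu(1/k!)=1/k$, we get $z\in F_{n,i}\cap B$.

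The space $F$ is completely metrizable, so by Baire's theorem some $z$ belongs to every $F_{n,i}$. Let $z'_{n,i}\in O_i$ be the witnesses, and let $(z,w)$ be a lift of $z$. The points $(z'_{n,i},w)$ belong to $Y^*$, have the colour $i$, and converge to $(z,w)$ as $n\to\infty$. This holds for both $i=0$ and $i=1$, which is impossible.
\end{proof}

\begin{corollary}\label{line}
The real line with the metric $\max\{|s-t|,\nu(s-t)\}$ is a complete nonseparably connected metric group. This is provable in ZF.
\end{corollary}
\begin{proof}
Completeness follows from the lower semicontinuity of $\nu$. Theorem \ref{core}, applied to the identity map of $\R$, shows that $\R^*$ is connected. Our group is a continuous image of $\R^*$.

A connected subset with more than one point is also connected in the usual topology, so it contains an interval. Hence it contains a translate of the set of all sums $\sum_{k\in S}\ell_k$ with $S\subset\{K,K+1,\dots\}$, for some $K$. By Lemma \ref{cantor} it is not separable.

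Only the proof of connectedness has used choice, and absoluteness removes it. Working in ZF, let $A$ be a clopen set containing $0$, and let $t\in\R$. Regard reals as Dedekind cuts. The inner model $L[A,t]$ satisfies ZFC, contains $t$ and the trace of $A$ on its own reals, and computes the metric correctly. The trace is clopen in the model, since each point has a ball of rational radius that lies inside $A$ or misses $A$. By the result in ZFC, $t\in A$.
\end{proof}

\section{A connected inverse limit}

To obtain an economical metric we refine the coordinate $\lambda$ of $w=\lambda e_\gamma$ in the same way, and keep repeating this.

Let $I=\bigcup_{n\ge0}\Gamma^n$ be the tree of finite sequences in $\Gamma$. We write $s\gamma$ for the sequence $s$ followed by $\gamma$. A real function $x$ on $I$ is {\em coherent at} $s$ if only finitely many $x_{s\gamma}$ are nonzero and
$$\Big\Vert k!\,x_s-\sum_{\gamma\in\Gamma}x_{s\gamma}\,\gamma(k)\Big\Vert\to0\qquad(k\to\infty).$$
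Let $X$ be the set of $x\in\R^I$ that are coherent at every $s$ and whose support is a chain in $I$.

Similarly, let $X_n$ be the set of real functions on the sequences of length at most $n$ that are supported on a chain and coherent at all sequences of length less than $n$. Give it the metric
$$d_n(x,y)=\max\Big\{\sup_{|s|\le n}|x_s-y_s|,\ \sup_{|s|<n}\nu(x_s-y_s)\Big\}.$$
In particular $X_0=\R$. Being supported on a chain is preserved by pointwise limits, so $X_n$ is complete for the same reason as $Y^*$. The restriction maps $X_{n+1}\to X_n$ are $1$-Lipschitz. The set $X$ is their inverse limit, and we give it the limit topology.

For $s\in\Gamma^n$ let $Y_s$ be the closed set of those $x\in X_n$ that are supported on the initial segments of $s$, and put $\pi_s(x)=x_s$.

\begin{lemma}\label{branches}
Each $\pi_s\colon Y_s\to\R$ is sliding. The spaces $Y_s^*$, $s\in\Gamma^n$, are naturally isometric to subspaces that cover $X_{n+1}$. All the restriction maps $X\to X_n$ are onto.
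\end{lemma}
\begin{proof}
We use induction on $n$. For $n=0$ the map $\pi_s$ is the identity of $\R$. Suppose that $\pi_s$ is sliding. Identify $(y,w)\in Y_s^*$ with the extension $x$ of $y$ that has $(x_{s\gamma})_{\gamma\in\Gamma}=w$ and vanishes at the other sequences of length $n+1$. This is an isometric embedding into $X_{n+1}$, and every point of $X_{n+1}$ arises in this way for some $s$. Since every point has a lift, the map $X_{n+1}\to X_n$ is onto.

Under this identification $Y_{s\gamma}=\{(y,\lambda e_\gamma)\in Y_s^*\}$ and $\pi_{s\gamma}(y,\lambda e_\gamma)=\lambda$. Given such a point, $t\in\R$ and $\e>0$, apply Lemma \ref{digits} to $u_k=(t-\lambda)\gamma(k)$. For the resulting $h$, choose $y'\in Y_s$ with $\pi_s(y')=\pi_s(y)+h$ and $d_n(y,y')<\e$. Then $(y',te_\gamma)$ lies in $Y_{s\gamma}$, within $|t-\lambda|+\e$ of $(y,\lambda e_\gamma)$. So $\pi_{s\gamma}$ is sliding.
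\end{proof}

\begin{lemma}\label{descent}
Let $U\subset X_n$ be open. Every continuous $\{0,1\}$-valued function $c$ on the preimage of $U$ in $X_{n+1}$ is the composition of the restriction map with a continuous function $\bar c$ on $U$.
\end{lemma}
\begin{proof}
By Theorem \ref{core}, for each $s\in\Gamma^n$ the restriction of $c$ to $(U\cap Y_s)^*$ comes from a continuous function on $U\cap Y_s$. A point $y$ that lies in two different sets $Y_s$ vanishes on $\Gamma^n$. Its extension by zero, $y^0\in X_{n+1}$, is then a lift in each of them. So these functions agree and define $\bar c\colon U\to\{0,1\}$.

If $y_s\ne0$ for some $s\in\Gamma^n$, then $Y_s$ is a neighbourhood of $y$, and $\bar c$ is continuous at $y$. Now let $y\in U$ vanish on $\Gamma^n$, and let $y_l\to y$, with $y_l\in Y_{s_l}$. Then $\pi_{s_l}(y_l)\to0$. Fix a closed ball $B\subset U$ about $y$. For large $l$, apply Lemma \ref{slide} in $Y_{s_l}$ with $u=y_l$, $t=0$ and
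$$A_l=\{z\in Y_{s_l}\cap B\colon\bar c(z)=\bar c(y_l)\}.$$
The resulting points $z_l$ converge to $y$. For large $l$ the point $z_l$ is thus interior to $A_l$ in $Y_{s_l}$, and so it vanishes on $\Gamma^n$. Hence $z_l^0\to y^0$ in $X_{n+1}$, and eventually $\bar c(y_l)=c(z_l^0)=c(y^0)=\bar c(y)$.
\end{proof}

\begin{theorem}\label{limit}
The space $X$ is connected.
\end{theorem}
\begin{proof}
We use a Mittag-Leffler argument. Let $c\colon X\to\{0,1\}$ be continuous. Let $F_n$ be the closed set of points of $X_n$ having no neighbourhood on whose preimage $c$ is constant. Restriction maps $F_{n+1}$ into $F_n$.

The image is dense in $F_n$. Indeed, suppose that the preimage in $X_{n+1}$ of an open set $U\subset X_n$ misses $F_{n+1}$. Over $U$, the function $c$ then comes from a continuous function on this preimage. By Lemma \ref{descent} it comes from a continuous function on $U$, so $U$ misses $F_n$.

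If $F_0\ne\emptyset$, we can therefore choose $y_n\in F_n$ so that the restriction of $y_{n+1}$ is within $2^{-n}$ of $y_n$. For each $m$, the restrictions of the $y_n$ to $X_m$ form a Cauchy sequence in $F_m$. The limits define a point of $X$ at which $c$ is not continuous. Hence $F_0=\emptyset$. So $c$ comes from a continuous function on $X_0=\R$, and is constant.
\end{proof}

\section{A connected complete economical group}

For $x\in\R^I$ and $n\ge0$ put
$$\alpha_n(x)=\big[(\kappa(x_s))_{s\in\Gamma^n}\big],\qquad
\beta_n(x)=\sup_{s\in\Gamma^n}\kappa(\nu(x_s))=\sup_{s\in\Gamma^n}\sup_{k\in\N}\kappa(\norm{k!\,x_s}),$$
$$p_n(x)=\min\big\{1,\max\{\alpha_n(x),\beta_n(x),2\alpha_{n+1}(x)\}\big\},\qquad
N(x)=\max_{n\ge0}2^{-n}p_n(x).$$
By Lemmas \ref{kappa} and \ref{weak}, $N$ is even and subadditive. It is lower semicontinuous with respect to pointwise convergence, and $p_n(x)\ge\min\{1,|x_s|\}$ for $s\in\Gamma^n$. It follows that $N(x-y)$ is a complete invariant metric on $\R^I$.

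Let $G$ be the closure, in this metric, of the subgroup $\langle X\rangle$ generated by $X$.

\begin{theorem}\label{main}
The group $G$ is a connected complete economical metric group of density $\mathfrak c$. It has a continuous homomorphism onto $\R$, and an element $g$ with $N(mg)=1$ for all nonzero $m\in\Z$.
\end{theorem}
\begin{proof}
The difference of two points of $X$ has at most two nonzero coordinates in each $\Gamma^n$. So if their restrictions to $X_{n+1}$ are at distance $\delta$, then the difference has $\alpha_n^3\le4\kappa(\delta)$ and $\beta_n\le\kappa(\delta)$. Hence the inclusion $X\to G$ is continuous. By Theorem \ref{limit}, $X$ is a connected subset of $G$, and it contains $0$. So $\langle X\rangle$ and its closure $G$ are connected.

The homomorphism $x\mapsto x_\emptyset$ is continuous, and it is onto by Lemma \ref{branches}. For $g$ we take the characteristic function of $\{\emptyset\}$, which belongs to $X$.

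To prove that $G$ is economical we need two facts about $x\in G$ and $n\ge0$.
\begin{enumerate}[(a)]
\item Both $\alpha_n(x)$ and $\beta_n(x)$ can be made arbitrarily small by replacing finitely many coordinates of $x$ with $0$.
\item $\limsup_k\kappa(\norm{k!\,x_s})\le2\alpha_{n+1}(x)^3$ for every $s\in\Gamma^n$.
\end{enumerate}
Fact (a) holds because $x$ is a limit of elements of $\langle X\rangle$, each of which has finite support in $\Gamma^n$. An element $x$ of $\langle X\rangle$ is coherent at $s$, so Lemmas \ref{kappa} and \ref{weak} give
$$\limsup_k\kappa(\norm{k!\,x_s})\le\kappa\Big(\sum_\gamma|x_{s\gamma}|\Big)\le\sum_\gamma\kappa(x_{s\gamma})\le2\alpha_{n+1}(x)^3.$$
Both sides of (b) are continuous on $G$, so (b) holds throughout $G$.

Suppose that $0<p_n(x)<1$. If $p_n(x)$ equals $\alpha_n(x)$ or $2\alpha_{n+1}(x)$, then (a) lets us apply the last part of Lemma \ref{weak}. Otherwise
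$$p_n(x)=\beta_n(x)>2\alpha_{n+1}(x)\ge2\alpha_{n+1}(x)^3.$$
In this case the supremum over $s$ in $\beta_n(x)$ is attained by (a), and then the supremum over $k$ is attained by (b). Consequently, every nonzero value $N(x)$ has one of the forms
\begin{equation}\label{values}
2^{-j},\qquad2^{-j}\big(m^2\kappa(x_s)\big)^{1/3},\qquad2^{-j}\kappa(\norm{k!\,x_s}),
\end{equation}
where $j\in\Z$, $m,k\in\N$ and $x_s\ne0$.

Let $A\subset G$ and $\theta=\dens(A)+\aleph_0$. Elements of $G$ have countable supports, and the coordinates are continuous. So at most $\theta$ coordinates $s$ are nonzero somewhere on $A$. For each of them the map $x\mapsto x_s$ is continuous with respect to $\nu$, because $\kappa(\nu(x_s))\le\beta_{|s|}(x)$. Thus $\{x_s\colon x\in A\}$ has a $\nu$-dense subset of cardinality at most $\theta$. Lemma \ref{kappa} and \eqref{values} now give $|N(A)|\le\theta$.

Finally, $\dens(G)\le|\langle X\rangle|\le\mathfrak c$, and the reverse inequality is Proposition \ref{small}.
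\end{proof}

\begin{corollary}
There is a nontrivial connected complete metric group in which every subset of density less than $\mathfrak c$, and in particular every separable subset, is zero-dimensional.
\end{corollary}
\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{small}.
\end{proof}

\section{Quotients of economical groups}

The {\em $c_0$-sum} of metric groups $G_j$, $j\in P$, consists of the families $(x_j)$ in which, for each $\e>0$, only finitely many terms have norm above $\e$. It carries the maximum norm.

\begin{lemma}\label{sums}
A $c_0$-sum of complete economical metric groups is complete and economical. It is connected if all the summands are.
\end{lemma}
\begin{proof}
Completeness is routine. A subset of density at most $\theta\ge\aleph_0$ is nonzero in at most $\theta$ coordinates, and each of these contributes at most $\theta$ values of the norm. For connectedness, note that the union of the finite subsums is dense.
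\end{proof}

\begin{theorem}\label{quotient}
For every complete metric group $H$ there are a complete economical metric group $\widetilde H$ and a continuous open homomorphism $\Phi$ of $\widetilde H$ onto $H$ with connected kernel. Moreover, $\dens(\widetilde H)\le\mathfrak c+\dens(H)$, and $\widetilde H$ is connected if and only if $H$ is.
\end{theorem}
\begin{proof}
We write $|\cdot|$ for all the norms, and truncate the norm of $H$ at $1/2$. The first step imitates the representation of Banach spaces as quotients of $\ell_1$-spaces. Let $D\subset H$ be a dense set of cardinality $\dens(H)$, and put $D_n=\{h\in D\colon|h|<4^{-n}\}$ for $n\ge0$. Let $Z_n$ be the free abelian group with basis $D_n$, normed by $2^{-n}$ times the sum of the absolute values of the coefficients. Let $f_n\colon Z_n\to H$ be the natural homomorphism, so that $|f_n(z)|\le2^{-n}|z|$. The $c_0$-sum $Z$ of the groups $Z_n$ is complete and economical, and $f(z)=\sum_nf_n(z_n)$ is a continuous homomorphism $Z\to H$.

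If $h\in H$ and $|h|<4^{-m}$, we can successively choose $h_n\in D_n$, $n\ge m$, with $|h-h_m-\dots-h_n|<4^{-n-1}$. Then $h=f(z)$ for some $z$ with $|z|=2^{-m}$. So $f$ is open and onto.

Next we make the kernel connected. Let $P$ be a dense subset of $\ker f$ with $|P|\le\dens(H)+\aleph_0$. Let $S$ be the $c_0$-sum of copies of the group $G$ of Theorem \ref{main}, indexed by $P$. Let $g^p\in S$ be the element $g$ placed at the coordinate $p$. By Lemma \ref{sums}, $S$ is connected, and $E=Z\times S$ with the maximum norm is complete and economical.

Let $\Lambda\subset E$ be the subgroup generated by the pairs $(p,g^p)$, $p\in P$. Its nonzero elements have norm at least $1$. Put $\widetilde H=E/\Lambda$, with the quotient norm truncated at $1/3$. This group is complete and has density at most $\mathfrak c+\dens(H)$. The quotient map takes the open ball of radius $1/3$ about $0$ homeomorphically onto the corresponding ball of $\widetilde H$, and it preserves the norm there. Outside this ball the norm of $\widetilde H$ is constant. Hence $\widetilde H$ is economical.

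The map $(z,x)\mapsto f(z)$ vanishes on $\Lambda$. It induces a continuous open homomorphism $\Phi$ of $\widetilde H$ onto $H$, whose kernel is $(\ker f\times S)/\Lambda$. For $p\in P$ and $x\in S$, the pair $(p,x)$ is congruent to $(0,x-g^p)$ modulo $\Lambda$. So the connected image of $\{0\}\times S$ is dense in $\ker\Phi$, and $\ker\Phi$ is connected.

The last claim follows because $\Phi$ is a continuous open surjection with connected fibres.
\end{proof}

Quotients of complete metric groups by closed subgroups are complete, so the hypothesis on $H$ cannot be weakened. By Proposition \ref{small}, the bound on the density is optimal for every nontrivial connected $H$. The theorem also shows that, for complete metric spaces, the monotone quotient maps of \cite{BVW3} can be replaced by open ones.

\begin{corollary}
Every (connected) complete metric space is the image of a (connected) complete economical metric space under a continuous open map with connected fibres.
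\end{corollary}
\begin{proof}
Embed the space as a closed subset of a Banach space $H$, and restrict the map $\Phi$ of Theorem \ref{quotient} to its preimage.
\end{proof}

\subsection*{Further questions}
We do not know whether Theorem \ref{quotient} has an analogue for non-abelian completely metrizable groups. If we ask only that separable subsets be zero-dimensional, then Proposition \ref{small} no longer forces density $\mathfrak c$. We do not know whether ZFC provides a connected complete group of density $\aleph_1$ with this weaker property.

\end{document}
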